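# Minimax-Optimal Guarantees of Data-Enabled Policy Optimization for Adaptive Learning of the LQR

Claude

*Autonomous unpublished manuscript*

**Abstract**—Data-enabled policy optimization (DeePO) learns the linear quadratic regulator (LQR) from closed-loop data with one gradient step per sample. Its average regret was first bounded by $\mathcal O(1/\sqrt T+\mathrm{SNR}^{-1/2})$, where SNR is the signal-to-noise ratio, and later by $\mathcal O(1/T+\mathrm{SNR}^{-1})$. In this paper, we determine the optimal rates. First, for bounded noise we prove the bound $\mathcal O(1/T+\mathrm{SNR}^{-2})$ for the unmodified algorithm. Boundedness of the state is proved rather than assumed, and persistency of excitation follows from a condition on the offline data and the probing signal. Second, we show that no method has a better worst-case order. Moreover, over the models consistent with the data and the noise energy, the worst-case gap of DeePO approaches the smallest possible one up to $\mathcal O(\mathrm{SNR}^{-3})$. Finally, for Gaussian noise we bound the regret of the incurred cost, with high probability, by $\mathcal O(\sqrt{T\log T})$ for a constant stepsize and by $\mathcal O(\sqrt T)$ for a normalized one.

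**Index Terms**—Adaptive control, linear quadratic regulator, policy optimization, direct data-driven control, minimax regret.

## I. Introduction

Learning the linear quadratic regulator (LQR) of an unknown system from closed-loop data is a basic problem of adaptive control. Its solutions differ in how much they compute per sample. *Certainty-equivalence* methods fit a model and solve a Riccati equation, whereas *gradient* methods move the current gain by a single step. The second class is cheaper, and it is natural to ask whether it pays for this in accuracy.

The first class is well understood. The optimality gap of the certainty-equivalence gain is quadratic in the model error [7]. Under Gaussian noise, the minimax regret of the incurred cost has order $\sqrt T$ [8], and certainty equivalence with decaying probing attains this order [9]. For offline stochastic data, it is also optimal on each instance up to a universal constant [10].

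The guarantees for the second class are weaker. Zhao, Dörfler, Chiuso, and You [1] introduced adaptive data-enabled policy optimization (DeePO). Assuming bounded states and persistently exciting (PE) inputs, they bounded its average regret by $\mathcal O(1/\sqrt T+\mathrm{SNR}^{-1/2})$, although their simulations suggested a bias of order $\mathrm{SNR}^{-2}$. Zhao, Chiuso, and Dörfler [2] then proved closed-loop stability and linear convergence up to a bias of order $\mathrm{SNR}^{-1}$. To our knowledge, this is the best available bound, and the same order appears in the recent extensions to tracking [4] and to regularized policy iteration [5]. These analyses assume that the closed-loop data are informative, as does the on-policy analysis of the indirect gradient method in [6].

This paper shows that a single step per sample loses nothing in the order of the regret. Our contributions are as follows.

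- We prove that the average regret of DeePO under bounded noise is $\mathcal O(1/T+\mathrm{SNR}^{-2})$, and that its gain tracks the certainty-equivalence gain with error $\mathcal O(1/t)$. No assumption on closed-loop signals is needed when the probing signal is exciting on windows.
- We prove a matching lower bound, valid for every method and near every controllable system. For the usual set of data-consistent models, DeePO also attains the optimal leading constant.
- We prove square-root regret for the cost actually incurred under Gaussian noise. Stability, excitation, and the SNR condition are all derived from the probing schedule.

Section II recalls DeePO and states the problem. Section III derives two recursions that hold for any noise. Sections IV and V apply them to bounded and Gaussian noise, and Section VI concludes. The proofs are in the Appendices.

**Notation.** We write $\|\cdot\|$ and $\|\cdot\|_F$ for the spectral and Frobenius norms, and $\underline\sigma(M):=\min_{\|y\|=1}\|M^\top y\|$. For $M$ of full row rank, $M^\dagger:=M^\top(MM^\top)^{-1}$ and $\Pi_M:=I-M^\dagger M$.

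## II. Data-driven formulation and adaptive learning of the LQR

### A. Model-based LQR

We study the system
$$x_{t+1}=Ax_t+Bu_t+w_t,\qquad x_t\in\mathbb R^n,\ u_t\in\mathbb R^m,\tag{1}$$
with $(A,B)$ controllable and weights $Q,R\succ0$. Put $\Theta:=[B,A]$ and $\psi_t:=[u_t^\top,x_t^\top]^\top$.

Consider a model $\Theta'=[B',A']$ and a gain $K$ such that $F=A'+B'K$ is Schur stable. The cost is $C_{\Theta'}(K):=\operatorname{Tr}P$, where
$$P=Q+K^\top RK+F^\top PF,\qquad \Sigma=I+F\Sigma F^\top.\tag{2}$$
Gains that do not stabilize have infinite cost. A star marks quantities at the optimal gain, and we drop the subscript when $\Theta'=\Theta$. Define
$$\varphi(\Theta',K):=\big(C_{\Theta'}(K)-C^*_{\Theta'}\big)^{1/2},\qquad H_{\Theta'}:=R+B'^\top P^*_{\Theta'}B'.$$
For stabilizing $K$, the cost-difference formula and the gradient dominance property of [11] give
$$\varphi(\Theta',K)=\|\Psi(\Theta',K)\|_F,\qquad \Psi:=H_{\Theta'}^{1/2}(K-K^*_{\Theta'})\Sigma^{1/2},\tag{3}$$
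$$\underline\sigma(R)\|K-K^*_{\Theta'}\|_F^2\le\varphi^2(\Theta',K)\le\frac{\|\Sigma^*_{\Theta'}\|}{\underline\sigma(R)}\|\nabla C_{\Theta'}(K)\|_F^2.\tag{4}$$

### B. DeePO with covariance parameterization

Let $U_{0,t},X_{0,t},W_{0,t},D_{0,t},X_{1,t}$ have the columns $u_k,x_k,w_k,\psi_k,x_{k+1}$, respectively, for $0\le k<t$. Let $\Phi_t:=D_{0,t}D_{0,t}^\top/t$. A bar denotes right multiplication by $D_{0,t}^\top/t$, as in $\overline X_{1,t}=X_{1,t}D_{0,t}^\top/t$. The data-based cost of [1] is
$$J_t(V):=\operatorname{Tr}\big((Q+V^\top\overline U_{0,t}^\top R\overline U_{0,t}V)\Sigma_V\big),\qquad \Sigma_V=I+\overline X_{1,t}V\Sigma_VV^\top\overline X_{1,t}^\top.$$

> **Algorithm 1 (DeePO [1]).** Start from data of length $t_0$ and a stabilizing gain $K_{t_0}$. For $t=t_0+1,t_0+2,\dots$, apply $u_{t-1}$, observe $x_t$, and set
> $$V_t=\Phi_t^{-1}\begin{bmatrix}K_{t-1}\\ I_n\end{bmatrix},\qquad K_t=\overline U_{0,t}\big(V_t-\eta_t\Pi_{\overline X_{0,t}}\nabla J_t(V_t)\big).\tag{5}$$

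In [1], the stepsize is a constant $\eta$. If (5) is undefined, we set $K_t=K_{t-1}$. This never happens when the conclusions of our theorems hold.

The least-squares estimate $\hat\Theta_t:=X_{1,t}D_{0,t}^\dagger$ is used only in the analysis, together with
$$\epsilon_t:=\|\hat\Theta_t-\Theta\|=\|W_{0,t}D_{0,t}^\dagger\|,\qquad e_t:=C(K_t)-C^*,\qquad \hat\varphi_t:=\varphi(\hat\Theta_t,K_t).$$
By (4), $\hat\varphi_t$ controls the distance from $K_t$ to the certainty-equivalence gain $K^*_{\hat\Theta_t}$.

### C. The adaptive learning problem

As in [1], the average regret is $\mathrm{Regret}_T:=\frac1T\sum_{t=t_0}^{t_0+T-1}e_t$. For a small stepsize and a large SNR, [1, Theorem 2] states that
$$\mathrm{Regret}_T\le\nu_3T^{-1/2}+\nu_4\,\mathrm{SNR}^{-1/2}.\tag{6}$$

**Problem:** find the exact order of the regret of Algorithm 1, and decide whether another method can do better.

Let $a:=C(K_{t_0})$ and $q:=\underline\sigma(Q)$. Throughout, $c\ge1$ denotes a constant, possibly different at each occurrence, that is bounded by a polynomial in $n,m,\|A\|,\|B\|,\|R\|,1/q,1/\underline\sigma(R)$, and $a$.

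## III. DeePO under arbitrary noise

In this section, we first collect three tools. We then derive recursions for $e_t$ and $\hat\varphi_t$.

### A. The update and the local geometry of the cost

Partition $\Phi_t$ into input and state blocks, and let $S_t:=\Phi_{uu}-\Phi_{ux}\Phi_{xx}^{-1}\Phi_{xu}$. Let $M_t$ be the inverse of the leading $m\times m$ block of $\Phi_t^{-2}$, and let $\chi_t:=\|M_t\|/\underline\sigma(M_t)$. The interpretation (7) below is known [2]–[4].

**Lemma 1 (Preconditioned gradient step).** *If $\Phi_t\succ0$ and $K_{t-1}$ stabilizes $\hat\Theta_t$, then*
$$K_t=K_{t-1}-\eta_tM_t\nabla C_{\hat\Theta_t}(K_{t-1}),\tag{7}$$
$$\underline\sigma(\Phi_t)^2\le\underline\sigma(M_t)\le\|M_t\|\le\|S_t\|^2\le\|\Phi_t\|^2.\tag{8}$$

Let $\mathcal K:=\{K:C(K)\le2a\}$. For a radius $\varrho$, let $\mathcal B$ and $\mathcal K^+$ be the closed $\varrho$-neighborhoods of $\Theta$ and $\mathcal K$.

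**Lemma 2 (Uniform local geometry).** *There are $L,\mu,1/\varrho\in[1,c]$ such that, on $\mathcal B\times\mathcal K^+$:*

1. *the closed loop is stable and $\varphi^2\le\mu\|\nabla C_{\Theta'}\|_F^2$;*
2. *the maps $C,\nabla C,P,\Psi$ and their first two derivatives in $(\Theta',K)$ are bounded by $L$.*

Here values are measured in the Frobenius norm and increments by $\|\Delta\Theta'\|+\|\Delta K\|$. By (3), the square root of the gap is therefore Lipschitz in the model:
$$|\varphi(\Theta',K)-\varphi(\Theta'',K)|\le L\|\Theta'-\Theta''\|,\qquad \Theta',\Theta''\in\mathcal B,\ K\in\mathcal K^+.\tag{9}$$
We fix the constants
$$h:=\min\Big\{\frac\varrho L,\frac{q^2}{4aL^2}\Big\},\qquad \bar\epsilon:=\min\Big\{\varrho,\frac{\sqrt{C^*/\mu}}L\Big\},\qquad \beta:=\sqrt{1-\frac q{4a}}.$$
The next lemma is the sequential stability argument of [12], which was applied to gradient methods in [2].

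**Lemma 3 (Stability under slow switching).** *Suppose that $K_s,\dots,K_t\in\mathcal K$, that consecutive gains differ by at most $Lh$, and that $u_k=K_kx_k+v_k$. Then*
$$\|x_t\|\le\sqrt{2a/q}\,\Big(\beta^{t-s}\|x_s\|+\sum_{k=s}^{t-1}\beta^{t-1-k}\|Bv_k+w_k\|\Big).\tag{10}$$

### B. Two recursions

**Theorem 1 (Convergence and tracking).** *Let $\Phi_{t_0}\succ0$ and $\epsilon_{t_0}\le\bar\epsilon$. Suppose that*
$$\eta_t\|M_t\|\le h,\qquad \chi_t\epsilon_t^2\le\bar\epsilon^2\tag{11}$$
*for $t_0<t\le\bar t$, and put $\lambda_t:=\eta_t\underline\sigma(M_t)/(2\mu)$. Then, for these $t$, we have $K_t\in\mathcal K$, $\|K_t-K_{t-1}\|\le L\eta_t\|M_t\|$, and*
$$e_t\le(1-\lambda_t)e_{t-1}+\lambda_t\,\mu L^2\chi_t\epsilon_t^2,\tag{12}$$
$$\hat\varphi_t\le(1-\lambda_t/2)\hat\varphi_{t-1}+L\|\hat\Theta_t-\hat\Theta_{t-1}\|.\tag{13}$$
*Moreover, $\sqrt{e_t}\le\hat\varphi_t+L\epsilon_t$.*

**Remark 1.** The time-varying SNR of [2] satisfies $\epsilon_t\le1/\mathrm{SNR}_t$, so (12) replaces the bias $\mathrm{SNR}_t^{-1}$ by $\mathrm{SNR}_t^{-2}$. The proof also covers the indirect gradient method of [2], with $M_t=I$. It uses a standard device for biased gradients [13]; see [14] for perturbed gradient flows of the LQR. Recursion (13) is driven by the *change* of the estimate, which decays even when its error does not. This is what gives the sharp results in Theorems 4 and 5(b).

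## IV. Optimal guarantees under bounded noise

In this section, we first improve (6) for a constant stepsize $\eta$. We then show how to enforce excitation, and prove that the new bound is optimal.

### A. Non-asymptotic guarantees for Algorithm 1

**Assumption 1.** $\|w_t\|\le\delta$ for all $t$.

**Assumption 2.** $u_t=K_tx_t+v_t$ with $\|v_t\|\le\bar v$ for $t\ge t_0$.

**Assumption 3.** $\underline\sigma(D_{0,t})\ge\gamma\sqrt t$ for $t\ge t_0$, where $\gamma>0$.

Put $\mathrm{SNR}:=\gamma/\delta$ and $b:=\max\{\bar v,\|x_{t_0}\|,\|\psi_0\|,\dots,\|\psi_{t_0-1}\|\}$.

**Theorem 2 (Optimal non-asymptotic guarantees).** *There is $c_1\in[1,c]$ with the following property. Let Assumptions 1–3 hold, and put*
$$\bar\psi:=c_1b,\qquad \chi:=(\bar\psi/\gamma)^4,\qquad \lambda:=\eta\gamma^4/(2\mu).$$
*If $0<\eta\le h/\bar\psi^4$ and $\mathrm{SNR}\ge\sqrt\chi/\bar\epsilon$, then $\|\psi_t\|\le\bar\psi$ for all $t$, and for $t\ge t_0$ and $T\ge1$,*
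$$e_t\le(1-\lambda)^{t-t_0}e_{t_0}+\frac{\mu L^2\chi}{\mathrm{SNR}^2},\tag{14}$$
$$\mathrm{Regret}_T\le\frac{e_{t_0}}{\lambda T}+\frac{\mu L^2\chi}{\mathrm{SNR}^2},\tag{15}$$
$$\hat\varphi_t\le L\Big(1-\frac\lambda2\Big)^{t-t_0}+\frac{8L\sqrt\chi}{\lambda^2\,t\,\mathrm{SNR}}.\tag{16}$$
*In particular, $\limsup_te_t\le L^2\,\mathrm{SNR}^{-2}$, whatever the values of $\eta$ and $\chi$.*

**Remark 2.** Theorem 2 covers the setting of [1]. The PE assumption there implies Assumption 3, with $\gamma$ scaled by a system constant [1, Lemma 5]. If a bound $\|\psi_t\|\le\bar\psi$ is assumed, as in [1], then Assumption 2 is unnecessary and (14)–(16) hold for any input.

The initialization in [1] is $K_{t_0}=K^*_{\hat\Theta_{t_0}}$. For this choice, apply Lemma 2 with $a=C^*$. For large SNR, (9) and (4) give $\|K_{t_0}-K^*\|\le c/\mathrm{SNR}\le\varrho$, and (9) then gives $e_{t_0}\le L^2\,\mathrm{SNR}^{-2}$. Hence, by (14), $\mathrm{Regret}_T\le c\chi\,\mathrm{SNR}^{-2}$ for every $T$, with no transient term.

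### B. Excitation from the probing signal

Assumption 3 is the only hypothesis that involves closed-loop signals. It can be replaced by conditions that are checked before the loop is closed. The proof adapts the robust fundamental lemma [15] to a slowly varying feedback.

**Lemma 4 (Excitation by design).** *Let Assumptions 1 and 2 hold, and let $\underline\sigma(D_{0,t_0})\ge\gamma_0\sqrt{t_0}$ with $\gamma_0>0$. Suppose that, for some $\tau\in(n,t_0]$ and every $s\ge t_0$, the Hankel matrix $\mathcal H_s$ of depth $n+1$ built from $v_s,\dots,v_{s+\tau-1}$ satisfies $\underline\sigma(\mathcal H_s)\ge\gamma_0\sqrt\tau$.*

*Then there is $\zeta>0$, depending only on $(A,B,Q,R,a)$, such that Assumption 3 holds with $\gamma=\zeta\gamma_0$ for all sufficiently small $\eta$ and $\delta$. The thresholds depend only on $(A,B,Q,R,a,b,\gamma_0,\tau)$.*

### C. Minimax optimality

The first term of (15) has the right order because $\mathrm{Regret}_T\ge e_{t_0}/T$. For the second term, we allow any method that chooses inputs and gains from past data.

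**Theorem 3 (Lower bound).** *For every controllable $(A,B)$, there are $c_0,r_0>0$ and $\Delta_0$ with $\|\Delta_0\|=1$ such that the following holds. Suppose that a method, run on $\Theta$ without noise, produces data with $\|\psi_t\|\le\bar\psi$ for all $t$. Let $\delta\le r_0\bar\psi$ and $\Theta':=\Theta+(\delta/\bar\psi)\Delta_0$.*

*Then $\Theta'$ produces the same data under a noise satisfying Assumption 1. For every $T$, on at least one of the two systems,*
$$\mathrm{Regret}_T\ge c_0(\delta/\bar\psi)^2=c_0(\gamma/\bar\psi)^2\,\mathrm{SNR}^{-2}.$$

Thus, for a fixed ratio $\bar\psi/\gamma$, the bound (15) has the minimax order. We next determine the constant, using the uncertainty set of robust data-driven design [16]:
$$\mathcal M_t:=\{\Theta':\|X_{1,t}-\Theta'D_{0,t}\|\le\delta\sqrt t\},\qquad \mathcal G_t(K):=\sup_{\Theta'\in\mathcal M_t}\big(C_{\Theta'}(K)-C^*_{\Theta'}\big).$$
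The true system lies in $\mathcal M_t$. The number $\mathcal G_t^*:=\inf_K\mathcal G_t(K)$ is the best gap that any design can certify from the data and this energy bound.

**Theorem 4 (Optimal leading constant).** *Under the conditions of Theorem 2, and for $\mathrm{SNR}\ge c$, every $t\ge t_0$ satisfies*
$$\sqrt{\mathcal G_t(K_t)}\le\sqrt{\mathcal G_t^*}+c\,\mathrm{SNR}^{-2}+c\,\hat\varphi_t.\tag{17}$$
*Consequently, $\limsup_t\big(\mathcal G_t(K_t)-\mathcal G_t^*\big)\le c\,\mathrm{SNR}^{-3}$.*

### D. Discussion

Theorem 4 holds along every admissible data record. On the records of Theorem 3, $\mathcal G_t^*$ has order $\mathrm{SNR}^{-2}$, so the remainder is of higher order. Hence, once $\hat\varphi_t$ has decayed, no robust or regularized design improves the leading term of the worst-case gap over $\mathcal M_t$. The proof uses the symmetry of $\mathcal M_t$ about the least-squares estimate, a classical idea of set-membership estimation [17].

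A method that exploits the bound on each individual $w_t$ works with a smaller set and may have a smaller constant. By Theorem 3, it cannot have a better worst-case exponent.

## V. Square-root regret under Gaussian noise

We now count the cost actually incurred, including the cost of probing:
$$\mathcal R_T:=\sum_{t=0}^{T-1}\big(x_t^\top Qx_t+u_t^\top Ru_t\big)-TC^*.$$
Let $w_t\sim\mathcal N(0,I_n)$ and $\xi_t\sim\mathcal N(0,I_m)$ be mutually independent. Let $x_0=0$ and
$$u_t=K_tx_t+v_t,\qquad v_t=\sqrt{s_t}\,\xi_t.$$
For $t\le t_0$, we use $s_t=1$ and a fixed stabilizing gain $K_t=K_{t_0}$. Assumptions 1–3 are not imposed. For $\alpha\in(0,1/3)$, put
$$\ell_t:=\log(t/\alpha),\qquad \theta:=\ell_{t_0}/t_0,\qquad r_t:=\max\{1,t/t_0\}.$$

**Theorem 5 (Square-root regret).** *There is $\nu\in[1,c]$ such that, if $0<\eta\le1/\nu$ and $\theta\le\eta/\nu$, then for each $T\ge t_0$ the following hold with probability at least $1-3\alpha$.*

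*(a) If $\eta_t=\eta$ and $s_t=\sqrt{\ell_t/(\theta t)}$ for $t\ge t_0$, then $e_t\le as_t$ for all $t\ge t_0$, and*
$$\mathcal R_T\le c\sqrt{T\log(T/\alpha)/\theta}.$$

*(b) If $\eta_t=\eta/\|M_t\|$ and $s_t=\sqrt{t_0/t}$ for $t\ge t_0$, then*
$$\mathcal R_T\le c\sqrt{t_0T}.$$

For fixed $\eta$, the smallest admissible $t_0$ is $\mathcal O(\log(1/\alpha))$. Part (b) then gives $\mathcal O(\sqrt{T\log(1/\alpha)})$, whose order in $T$ is that of the lower bound on expected regret in [8]. Neither schedule uses the horizon. Probing variances of order $t^{-1/2}$ are taken from [8], [9].

The difficulty specific to DeePO is that decaying probing makes $M_t$ vanish and can make it ill-conditioned. Its conditioning depends in turn on the past errors of the gain. We break this dependence in three steps, on an event $\mathcal E$ of probability at least $1-\alpha$ defined in Appendix C.

**1) Slowly varying gains produce informative data.**

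**Lemma 5 (Closed-loop data).** *Let $t\ge t_0$. Suppose that $K_0,\dots,K_{t-1}\in\mathcal K$ and that consecutive gains differ by at most $Lh$. On $\mathcal E$, for either schedule,*
$$\sum_{k<t}\|\psi_k\|^2\le ct,\qquad X_{0,t}X_{0,t}^\top\succeq\frac t4I,\qquad \Phi_t\succeq\frac{s_t}cI,\tag{18}$$
$$\epsilon_t^2\le\frac{c\ell_t}{ts_t},\qquad \|\hat\Theta_t-\hat\Theta_{t-1}\|\le\frac{c\ell_t}{ts_t},\tag{19}$$
*where the last bound is for $t>t_0$.*

**2) Past errors bound the conditioning.** Put $\mathcal Z_t:=\sum_{k<t}\|u_k-K^*x_k\|^2$.

**Lemma 6 (Accumulated input error).** *In the setting of Lemma 5, suppose that $e_k\le\omega_k$ for $k<t$, where $\omega_k$ is non-increasing and is constant for $k\le t_0$. Then*
$$t\|S_t\|\le\mathcal Z_t\le c\sum_{k<t}(\omega_k+s_k).\tag{20}$$

**3) Closing the induction.** For (a), these lemmas keep $\chi_t$ bounded, and (12) applies. For (b), we let $\chi_t$ grow like $r_t^{1/5}$ and use (13) instead. A concentration bound over dyadic scales then removes the logarithm.

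## VI. Concluding remarks

We showed that the average regret of DeePO under bounded noise has the minimax order $1/T+\mathrm{SNR}^{-2}$, and that its limiting worst-case gap over the data-consistent set is optimal to leading order. Under Gaussian noise, it achieves square-root regret with one gradient step per sample.

Some questions remain open. We removed the factor $\sqrt{\log T}$ only for the normalized stepsize. Theorem 5 holds with high probability, and we prove no bound in expectation. Finally, we have not optimized the dependence on the dimensions or on $\bar\psi/\gamma$ in the finite-time bounds and the SNR threshold.

## Appendix A. Proofs in Section III

### A. Proof of Lemma 1

We omit the index $t$. Let $V(K):=\Phi^{-1}[K^\top,I]^\top$ and $Y:=\Phi^{-1}[I_m,0]^\top$. Since $\overline X_1=\hat\Theta\Phi$, we have $J(V(K))=C_{\hat\Theta}(K)$. The chain rule gives $\nabla C_{\hat\Theta}=Y^\top\nabla J$.

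Moreover, $\overline U_0Y=I$ and $\overline X_0Y=0$. The $m$ columns of $Y$ thus span the nullspace of $\overline X_0$, so $\Pi_{\overline X_0}=Y(Y^\top Y)^{-1}Y^\top$. As $Y^\top Y=M^{-1}$, we obtain $\overline U_0\Pi_{\overline X_0}\nabla J=M\nabla C_{\hat\Theta}$, which is (7).

The matrix $M^{-1}$ is a principal block of $\Phi^{-2}$, which gives the first inequality of (8). The upper block of $Y$ is $S^{-1}$, so $M^{-1}\succeq S^{-2}$. Finally, $S\preceq\Phi_{uu}$. ∎

### B. Proof of Lemma 2

Consider any pair with $\|\Theta'\|\le c$ and $C_{\Theta'}(K)\le c$. By (2),
$$\|K\|\le c,\qquad qI\preceq P\preceq cI,\qquad F^\top PF\preceq(1-1/c)P.$$
Thus $F$ is a contraction with margin $1/c$ in the norm defined by $P$. Half of this margin survives any perturbation of $(\Theta',K)$ of size at most $1/c$, for a larger $c$. For all such perturbed pairs, $\|F^k\|\le c(1-1/c)^k$, so both Lyapunov operators in (2) have inverses of norm at most $c$.

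Differentiating (2) shows that each derivative of $P$ or $\Sigma$ solves a Lyapunov equation with the same operator. Its right-hand side is polynomial in $(\Theta',K)$ and the lower derivatives. By induction, the derivatives up to order three are bounded by $c$. Applying this to $(\Theta,K)$ for $K\in\mathcal K$ defines $\varrho$ and proves the claims on stability, $C$, $\nabla C$, and $P$.

For $\Theta'\in\mathcal B$, we have $C^*_{\Theta'}\le C_{\Theta'}(K^*)\le c$. The same bounds therefore hold at $(\Theta',K^*_{\Theta'})$, and (4) provides $\mu$. The optimal gain is the unique stabilizing zero of
$$E(\Theta',K):=RK+B'^\top PF.$$
At this zero, the derivative of $P$ in $K$ vanishes, so the derivative of $E$ in $K$ is $Z\mapsto H_{\Theta'}Z$. Since $H_{\Theta'}\succeq R$, the implicit function theorem shows that $K^*_{\Theta'}$ is smooth, with first and second derivatives bounded by $c$. The matrix square root has such bounds on matrices $\succeq I/c$. This proves the claim on $\Psi$. ∎

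### C. Proof of Lemma 3

Let $P_k$ solve (2) for $(\Theta,K_k)$, and let $\|x\|_k:=(x^\top P_kx)^{1/2}$. Since $qI\preceq P_k\preceq2aI$,
$$\|(A+BK_k)x\|_k^2\le\big(1-q/(2a)\big)\|x\|_k^2.$$
The segment from $K_k$ to $K_{k+1}$ lies in $\mathcal K^+$ because $Lh\le\varrho$. Hence $\|P_{k+1}-P_k\|\le L^2h\le q^2/(4a)$, and $P_{k+1}\preceq(1+q/(4a))P_k$. Combining the two inequalities gives
$$\|x_{k+1}\|_{k+1}\le\beta\|x_k\|_k+\sqrt{2a}\,\|Bv_k+w_k\|.$$
Iterating yields (10). ∎

### D. Proof of Theorem 1

Assume inductively that $K_{t-1}\in\mathcal K$. By (11), $\hat\Theta_t\in\mathcal B$, so Lemmas 1 and 2 apply. Put $N:=\eta_tM_t$, $\hat g:=\nabla C_{\hat\Theta_t}(K_{t-1})$, and $\|Z\|_N^2:=\operatorname{Tr}(Z^\top NZ)$. The step $N\hat g$ has norm at most $L\|N\|\le\varrho$, so the segment from $K_{t-1}$ to $K_t$ lies in $\mathcal K^+$.

Take any $\Theta'\in\mathcal B$ and let $g:=\nabla C_{\Theta'}(K_{t-1})$. Taylor's formula and $L\|N\|\le1$ give
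$$C_{\Theta'}(K_t)-C_{\Theta'}(K_{t-1})\le-\operatorname{Tr}(g^\top N\hat g)+\tfrac12\|\hat g\|_N^2=-\tfrac12\|g\|_N^2+\tfrac12\|g-\hat g\|_N^2.$$
By Lemma 2, $\frac12\|g\|_N^2\ge\lambda_t\varphi^2(\Theta',K_{t-1})$ and $\|g-\hat g\|_F\le L\|\Theta'-\hat\Theta_t\|$. Since $\|N\|=2\mu\lambda_t\chi_t$,
$$\varphi^2(\Theta',K_t)\le(1-\lambda_t)\varphi^2(\Theta',K_{t-1})+\lambda_t\mu L^2\chi_t\|\Theta'-\hat\Theta_t\|^2.\tag{21}$$

The choice $\Theta'=\Theta$ gives (12). As $\lambda_t\le1/2$ and $\mu L^2\bar\epsilon^2\le C^*$, it follows that $e_t\le\max\{e_{t-1},C^*\}$. Hence $K_t\in\mathcal K$.

The choice $\Theta'=\hat\Theta_t$ gives $\hat\varphi_t\le(1-\lambda_t/2)\varphi(\hat\Theta_t,K_{t-1})$. Now (13) and the last claim both follow from (9). ∎

## Appendix B. Proofs in Section IV

### A. Proof of Theorem 2

Assumption 3 at $t_0$ gives $\gamma\le b$. Hence $\chi\ge1$, $\mathrm{SNR}\ge1$, and $\delta\le b$. Also,
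$$\epsilon_t\le\|W_{0,t}\|/\underline\sigma(D_{0,t})\le1/\mathrm{SNR}.$$

Suppose that (11) holds at all times strictly between $t_0$ and $t$. Theorem 1 and Lemma 3 give $\|\psi_k\|\le c_1b$ for $k<t$, with $c_1$ independent of $t$ and $\gamma$. Therefore $\gamma^2I\preceq\Phi_t\preceq\bar\psi^2I$. By (8),
$$\|M_t\|\le\bar\psi^4,\qquad \chi_t\le\chi,\qquad \lambda_t\ge\lambda.$$
Thus (11) holds at $t$, and by induction it holds at all times.

Put $\bar e:=\mu L^2\chi\,\mathrm{SNR}^{-2}$. By (12), the positive part of $e_t-\bar e$ contracts by the factor $1-\lambda$ at each step. This proves (14), and averaging proves (15).

The normal equations of least squares give
$$\hat\Theta_t-\hat\Theta_{t-1}=\big(w_{t-1}+(\Theta-\hat\Theta_{t-1})\psi_{t-1}\big)\psi_{t-1}^\top(t\Phi_t)^{-1}.\tag{22}$$
Its norm is at most
$$\frac{(\delta+\bar\psi/\mathrm{SNR})\bar\psi}{\gamma^2t}\le\frac{2\sqrt\chi}{t\,\mathrm{SNR}}.$$
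Insert this in (13) and use $\hat\varphi_{t_0}\le L$. Since $1/k\le(1+t-k)/t$ for $1\le k\le t$,
$$\sum_{k=t_0+1}^t\frac{(1-\lambda/2)^{t-k}}k\le\frac1t\sum_{j\ge0}(1+j)(1-\lambda/2)^j=\frac4{\lambda^2t}.$$
This proves (16). The limit follows from $\sqrt{e_t}\le\hat\varphi_t+L/\mathrm{SNR}$. ∎

### B. Proof of Lemma 4

For $K\in\mathcal K$, let $F=A+BK$ have the monic characteristic polynomial $\sum_{i=0}^np_iz^i$. Stability implies $\sum_i|p_i|\le2^n$. Put $F_j:=\sum_{i>j}p_iF^{i-j-1}$, so that $F_n=0$, and define
$$\mathcal T_K:=\begin{bmatrix}I&K\\0&I\end{bmatrix}\begin{bmatrix}p_0I&\cdots&p_nI\\F_0B&\cdots&F_nB\end{bmatrix}.$$
The last block column of the second factor is $[I,0]^\top$. For $j<n$, $F_j$ is a monic polynomial in $F$ of degree $n-1-j$. Controllability of $(F,B)$ therefore implies that $\mathcal T_K$ has full row rank. Since $\mathcal K$ is compact, $\underline\sigma(\mathcal T_K)\ge\zeta_0$ on $\mathcal K$ for some $\zeta_0\in(0,1]$.

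Set $\zeta:=2^{-n-2}\zeta_0$, and let $\eta,\delta$ satisfy the conditions of Theorem 2 for $\gamma=\zeta\gamma_0$. Assumption 3 holds at $t_0$. Suppose that it holds up to time $t-1$. The induction in the proof of Theorem 2 then shows, for $t_0\le k<t$, that $K_k\in\mathcal K$ and $\|\psi_k\|\le\bar\psi$, and that consecutive gains differ by at most $L\eta\bar\psi^4$.

Take a window $[s,s+\tau)\subseteq[t_0,t)$ and let $K=K_s$. On this window,
$$x_{k+1}=Fx_k+B\tilde v_k+w_k,\qquad \tilde v_k:=u_k-Kx_k,\qquad \|\tilde v_k-v_k\|\le\tau L\eta\bar\psi^5.$$
For $s\le k<s+\tau-n$, the Cayley–Hamilton theorem eliminates $x_k$ and gives
$$\sum_{i=0}^np_i\psi_{k+i}=\mathcal T_K[v_k^\top,\dots,v_{k+n}^\top]^\top+d_k,\qquad \|d_k\|\le c'(\delta+\tau\eta\bar\psi^5),$$
where $c'$ depends only on $(A,B,Q,R,a)$. Require also that $c'(\delta+\tau\eta\bar\psi^5)\le\zeta_0\gamma_0/2$.

The matrix with these columns then has $\underline\sigma\ge\zeta_0\gamma_0\sqrt\tau/2$. It equals the data matrix of the window times a Toeplitz matrix of norm at most $2^n$. Hence the data matrix of the window has $\underline\sigma\ge2\zeta\gamma_0\sqrt\tau$.

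Let $j:=\lfloor(t-t_0)/\tau\rfloor$. Adding the Gram matrices of $j$ disjoint windows and of the offline data gives
$$t\Phi_t\succeq4\zeta^2\gamma_0^2(t_0+j\tau)I.$$
Since $\tau\le t_0$, we have $t\le2(t_0+j\tau)$. Thus Assumption 3 holds at $t$. ∎

### C. Proof of Theorem 3

We first show that the derivative of $\Theta'\mapsto K^*_{\Theta'}$ at $\Theta$ is nonzero. By the proof of Lemma 2, it equals $-H^{-1}\partial_{\Theta'}E$. Let $F^*=A+BK^*$.

If $F^*\ne0$, we use the direction $[\Delta,-\Delta K^*]$ from [8]. At $K=K^*$, it leaves $F$ and $P$ unchanged, so the derivative of $E$ is $\Delta^\top P^*F^*$. This is nonzero for some $\Delta$.

If $F^*=0$, we use the direction $[0,\Delta]$. By (2), the derivative of $P$ vanishes, so the derivative of $E$ is $B^\top P^*\Delta$. This is nonzero for some $\Delta$, because $B\ne0$.

Hence there are a direction $\Delta_0$ of unit norm and $c_2,r_0>0$ such that
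$$\|K^*_{\Theta+r\Delta_0}-K^*\|_F\ge c_2r\qquad\text{for }0\le r\le r_0.$$
Take $r=\delta/\bar\psi$. The noise $w_t=-r\Delta_0\psi_t$ is bounded by $\delta$, and it makes $\Theta'$ reproduce the noise-free data of $\Theta$. The method therefore returns the same gains on both systems. By (4) and the triangle inequality, every gain satisfies
$$\varphi^2(\Theta,K)+\varphi^2(\Theta',K)\ge\underline\sigma(R)c_2^2r^2/2.$$
Averaging over time proves the claim with $c_0=\underline\sigma(R)c_2^2/4$. For a randomized method, the argument applies to each realization of its randomness. ∎

### D. Proof of Theorem 4

Put $\epsilon:=1/\mathrm{SNR}$, $\hat K:=K^*_{\hat\Theta_t}$, and $\bar\varphi:=\sqrt{\mathcal G_t}$. The residual $\hat W:=X_{1,t}-\hat\Theta_tD_{0,t}$ satisfies $\hat WD_{0,t}^\top=0$. Therefore $\hat\Theta_t+\Delta\in\mathcal M_t$ if and only if
$$\hat W\hat W^\top+t\,\Delta\Phi_t\Delta^\top\preceq\delta^2tI.$$
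This condition is invariant under $\Delta\mapsto-\Delta$ and implies $\|\Delta\|\le\epsilon$. Since $\Theta\in\mathcal M_t$, we have $\hat\Theta_t\in\mathcal M_t$, and $\mathcal M_t\subseteq\mathcal B$ for small $\epsilon$.

By (9), $\varphi(\hat\Theta_t,K^*)\le L\epsilon$, so (4) gives $\|\hat K-K^*\|\le c\epsilon$. Another use of (9) gives $\bar\varphi(\hat K)\le L\epsilon$.

Let $K=\hat K+Z$ be any gain with $\bar\varphi(K)\le\bar\varphi(\hat K)$. Then $\varphi(\hat\Theta_t,K)\le L\epsilon$, so $\|Z\|\le c\epsilon$ by (4). For small $\epsilon$, both gains lie within $\varrho$ of $K^*$. Since $\Psi(\hat\Theta_t,\hat K)=0$, Lemma 2 provides linear maps $\mathcal L_1,\mathcal L_2$ such that
$$\|\Psi(\hat\Theta_t\pm\Delta,\hat K+Z)-(\pm\mathcal L_1\Delta+\mathcal L_2Z)\|_F\le c\epsilon^2$$
whenever $\hat\Theta_t+\Delta\in\mathcal M_t$. The same holds with $Z=0$. Consequently,
$$\bar\varphi(K)\ge\max_\pm\|\pm\mathcal L_1\Delta+\mathcal L_2Z\|_F-c\epsilon^2\ge\|\mathcal L_1\Delta\|_F-c\epsilon^2\ge\varphi(\hat\Theta_t+\Delta,\hat K)-2c\epsilon^2.$$
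Taking the supremum over $\Delta$ gives $\bar\varphi(\hat K)\le\sqrt{\mathcal G_t^*}+c\epsilon^2$.

It remains to compare $K_t$ with $\hat K$. If $\|K_t-\hat K\|\le\varrho$, the segment between them lies in $\mathcal K^+$, and
$$\bar\varphi(K_t)\le\bar\varphi(\hat K)+L\|K_t-\hat K\|.$$
Otherwise, $\bar\varphi(K_t)\le L\le(L/\varrho)\|K_t-\hat K\|$. In both cases, (4) gives $\|K_t-\hat K\|\le c\hat\varphi_t$, which proves (17). The last claim follows by squaring, since $\sqrt{\mathcal G_t^*}\le L\epsilon$ and $\hat\varphi_t\to0$. ∎

## Appendix C. Proofs in Section V

The constants $c$ below do not depend on $\eta,\theta,\alpha,t,T$. We choose $\nu$ last, so that $\eta$, $\theta$, and $\theta/\eta$ are as small as needed.

Both schedules are non-increasing and satisfy $r_t^{-1/2}\le s_t\le1$. For $t\ge t_0$, we have $\ell_t\le\ell_{t_0}(1+\log r_t)$, and hence
$$ts_t\ge t_0\ge1/\theta,\qquad \frac{\ell_t}{ts_t}\le\theta(1+\log r_t)r_t^{-1/2}\le2\theta.\tag{23}$$

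We use the self-normalized bound [18, Theorem 1], applied to each coordinate. Let $y_k$ be $\mathcal F_k$-measurable for a filtration $(\mathcal F_k)$. Let $z_k\in\mathbb R^d$ be $\mathcal F_{k+1}$-measurable and, given $\mathcal F_k$, centered Gaussian with covariance at most $I$. Let $Y$ and $\Omega$ have the columns $y_k$ and $z_k$ for $k<t$. For fixed $\Lambda\succ0$, with probability at least $1-\alpha'$, every $t$ satisfies
$$\|(\Lambda+YY^\top)^{-1/2}Y\Omega^\top\|_F^2\le d\log\det(I+\Lambda^{-1}YY^\top)+2d\log(d/\alpha').\tag{24}$$

Let $\mathcal E$ be the event on which the following hold.

- **(E1)** $\|w_k\|^2+\|\xi_k\|^2\le c\log((k+1)/\alpha)$ for all $k$.
- **(E2)** For all $t\ge t_0-1$, the eigenvalues of $\sum_{k<t}w_kw_k^\top$ and $\sum_{k<t}\xi_k\xi_k^\top$ lie in $[t/2,2t]$.
- **(E3)** Inequality (24) holds with $\Lambda=I$ and $\alpha'=\alpha/4$, both for $(y_k,z_k)=(\psi_k,w_k)$ and for $(y_k,z_k)=([(K_kx_k)^\top,x_k^\top]^\top,v_k)$.

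Gaussian tails and a union bound show that (E1) fails with probability at most $\alpha/4$. For a single $t\ge c$, (E2) fails with probability at most $4e^{-t/c}$ [19, Theorem 4.6.1]. These probabilities sum to at most $\alpha/4$ for small $\theta$. Thus $\mathbb P(\mathcal E)\ge1-\alpha$.

### A. Proof of Lemma 5

Apply Lemma 3 from time $0$. By (E1), $\|\psi_k\|^2\le c\ell_t$ for $k<t$. By (E2) and Young's convolution inequality, $\sum_{k<t}\|\psi_k\|^2\le ct$. Hence the right-hand sides in (E3), at times up to $t$, are at most $c\ell_t$.

For any vectors $p,f$, completing the square in $f$ gives
$$\|\Omega^\top p+Y^\top f\|^2+\|f\|^2\ge\|\Omega^\top p\|^2-\|(I+YY^\top)^{-1/2}Y\Omega^\top p\|^2.\tag{25}$$
Use this for the first pair in (E3) at time $t-1$, with $\|p\|=1$ and $f=\Theta^\top p$. It gives
$$\|X_{0,t}^\top p\|^2\ge(t-1)/2-c\ell_t\ge t/4.$$

Next, write $f=[f_u^\top,f_x^\top]^\top$ and use (25) for the second pair, with $p=f_u$. Since $s_k\ge s_t$ for $k<t$, (E2) and (23) give
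$$\|D_{0,t}^\top f\|^2+\|f\|^2\ge(ts_t/2-c\ell_t)\|f_u\|^2\ge ts_t\|f_u\|^2/4.$$
Moreover,
$$t\|f_x\|^2/4\le\|X_{0,t}^\top f_x\|^2\le2\|D_{0,t}^\top f\|^2+ct\|f_u\|^2.$$
Together these imply $\|f\|^2\le c(\|D_{0,t}^\top f\|^2+\|f\|^2)/(ts_t)$. As $ts_t\ge1/\theta$, the last term can be absorbed into the left-hand side. This proves (18).

In particular $t\Phi_t\succeq I$, so (E3) gives $\|W_{0,t}D_{0,t}^\top(t\Phi_t)^{-1/2}\|^2\le c\ell_t$. With (18), this proves the first bound in (19). The second follows from (22), (E1), and the bounds $\epsilon_{t-1}^2\le c\theta$ and $\|\psi_{t-1}\|^2\le c\ell_t$. ∎

### B. Proof of Lemma 6

The Schur complement satisfies $S_t\preceq[I,-K^*]\Phi_t[I,-K^*]^\top$, which gives the first inequality. By (4),
$$\mathcal Z_t\le c\sum_{k<t}\big(\omega_k\|x_k\|^2+s_k\|\xi_k\|^2\big).$$
Let $\sigma_j:=\sum_{k<j}\|x_k\|^2$. Summation by parts gives
$$\sum_{k<t}\omega_k\|x_k\|^2=\omega_{t-1}\sigma_t+\sum_{j=1}^{t-1}(\omega_{j-1}-\omega_j)\sigma_j.$$
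The differences are nonnegative and vanish for $j\le t_0$. For $t_0\le j\le t$, Lemma 5 gives $\sigma_j\le cj$. The sum is therefore at most $c\sum_{k<t}\omega_k$. The terms $s_k\|\xi_k\|^2$ are treated in the same way using (E2). ∎

### C. Proof of Theorem 5

We work on $\mathcal E$. Lemma 5 at $t_0$ gives $\Phi_{t_0}\succ0$ and $\epsilon_{t_0}^2\le c\theta\le\bar\epsilon^2$. Whenever (11) has held before time $t$, Theorem 1 makes Lemmas 5 and 6 available at $t$.

*1) Constant stepsize.* We prove (11) and $e_t\le as_t$ by induction. The latter holds for $t\le t_0$. Suppose that both hold before $t$.

Since $\sum_{k<t}s_k\le3ts_t$, (20) gives $\|S_t\|\le cs_t$. By (8), (18), and (19),
$$s_t^2/c\le\underline\sigma(M_t)\le\|M_t\|\le cs_t^2,\qquad \epsilon_t^2\le c\theta s_t.$$
Hence $\chi_t\le c$, and (11) holds at $t$. Moreover, $\lambda_t\ge\eta t_0/(ct)\ge2/t$, because $\eta t_0\ge\eta/\theta\ge\nu$. Using $s_{t-1}\le(1+1/t)s_t$ in (12), we get
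$$e_t\le(1-\lambda_t+1/t)as_t+c\theta\lambda_ts_t\le as_t,$$
once $c\theta\le a/2$. This closes the induction. By (20),
$$\mathcal Z_T\le cTs_T=c\sqrt{T\ell_T/\theta}.\tag{26}$$

*2) Normalized stepsize.* We prove (11) and
$$\hat\varphi_t\le2\sqrt a\,r_t^{-1/4}\tag{27}$$
by induction. At $t_0$, (9) gives $\hat\varphi_{t_0}\le\sqrt a+L\epsilon_{t_0}\le2\sqrt a$.

Suppose that both hold before $t$. For $t_0\le k<t$, (19) and (23) give
$$e_k\le2\hat\varphi_k^2+2L^2\epsilon_k^2\le cr_k^{-2/5}.$$
By (20), $\|S_t\|\le cr_t^{-2/5}$. Then (8) and (18) give $\chi_t\le cr_t^{1/5}$, and
$$\chi_t\epsilon_t^2\le c\theta(1+\log r_t)r_t^{-3/10}\le c\theta.$$
Since $\eta_t\|M_t\|=\eta\le h$, condition (11) holds at $t$. Furthermore,
$$\lambda_t\ge\frac{\eta r_t^{-1/5}}c\ge\frac{\eta t_0}{ct}\ge\frac4t,\qquad L\|\hat\Theta_t-\hat\Theta_{t-1}\|\le c\theta r_t^{-9/20}\le c\frac\theta\eta\lambda_tr_t^{-1/4}.$$
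For small $\theta/\eta$, recursion (13) yields
$$\hat\varphi_t\le2\sqrt a\,r_t^{-1/4}\big(1-\lambda_t/2+1/t+\lambda_t/4\big),$$
which proves (27).

*3) Removing the logarithm in (b).* Let $\tilde D_t$ have the columns $[(u_k-K^*x_k)^\top,x_k^\top]^\top$ for $k<t$. Put
$$G_t:=\tilde D_t\tilde D_t^\top,\qquad \Lambda:=\operatorname{diag}(Ts_TI_m,TI_n),\qquad \kappa:=1+\frac{\mathcal Z_T}{\sqrt{t_0T}}.$$
Note that $Ts_T=\sqrt{t_0T}$. By (18), $G_t\preceq G_T\preceq c\kappa\Lambda$ for $t\le T$.

Apply (24) to $(\tilde D_t,W_{0,t})$ for each integer $j\ge0$, with the deterministic matrix $2^{-j}\Lambda$ and $\alpha'=2^{-j-1}\alpha$. Outside an additional event of probability $\alpha$, all $j$ and all $t\le T$ satisfy
$$\|(2^{-j}\Lambda+G_t)^{-1/2}\tilde D_tW_{0,t}^\top\|^2\le c\big(j+\log(\kappa/\alpha)\big).\tag{28}$$

Let $t_0\le t\le T$. The change of coordinates from $D_{0,t}$ to $\tilde D_t$ and its inverse have norm at most $c$. Thus (18) gives $G_t\succeq ts_tI/c$. For $f=[f_u^\top,f_x^\top]^\top$, it also gives
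$$t\|f_x\|^2/4\le2f^\top G_tf+2\mathcal Z_T\|f_u\|^2.$$
Since $\mathcal Z_T/(ts_t)\le\kappa\sqrt{T/t}$, these two bounds imply
$$\Lambda\preceq c\kappa(T/t)^{3/2}G_t.$$
Choose the least $j$ with $2^j\ge c\kappa(T/t)^{3/2}$. This random choice is allowed because (28) holds for all $j$. Then $2^{-j}\Lambda\preceq G_t$, and
$$\epsilon_t^2\le\frac c{ts_t}\|G_t^{-1/2}\tilde D_tW_{0,t}^\top\|^2\le\frac{c\log(\kappa T/(\alpha t))}{\sqrt{t_0t}}.$$

Together with (27), this shows that
$$e_t\le\omega_t:=c\,\frac{t_0+\log(\kappa T/(\alpha t))}{\sqrt{t_0t}},\qquad t_0\le t\le T.$$
These weights are non-increasing, and we extend them by $\omega_{t_0}$ to $t<t_0$. Lemma 6 holds pathwise, and $\sum_{t=1}^Tt^{-1/2}\log(T/t)\le4\sqrt T$. Therefore
$$\mathcal Z_T\le c\sqrt{T/t_0}\,\big(t_0+\log(\kappa/\alpha)\big).$$
As $\log(1/\alpha)\le t_0$, it follows that $\kappa\le c+c\log\kappa$. Since $\log\kappa\le2\sqrt\kappa$, we conclude that $\kappa\le c$. That is,
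$$\mathcal Z_T\le c\sqrt{t_0T}.\tag{29}$$

*4) From the input error to the regret.* The Riccati equation gives
$$x_t^\top Qx_t+u_t^\top Ru_t+(\Theta\psi_t)^\top P^*\Theta\psi_t=x_t^\top P^*x_t+(u_t-K^*x_t)^\top H(u_t-K^*x_t).$$
Substitute $x_{t+1}=\Theta\psi_t+w_t$ and sum over $t<T$. Since $x_0=0$ and $C^*=\operatorname{Tr}P^*$,
$$\mathcal R_T\le\|H\|\mathcal Z_T+c\|D_{0,T}W_{0,T}^\top\|+\sum_{t<T}\big(w_t^\top P^*w_t-\operatorname{Tr}P^*\big).$$

We have $T\ge\log(1/\alpha)$. By Bernstein's inequality [19, Theorem 2.8.1], the last sum is at most $c\sqrt{T\log(1/\alpha)}$ outside an event of probability $\alpha$.

In case (a), the middle term is at most $c\sqrt{T\ell_T}$ by (E3) and (18). In case (b), it is at most $c\sqrt{T\log(1/\alpha)}$ by (28) with $j=0$, since $\|\Lambda+G_T\|\le cT$ and $\kappa\le c$. The bounds (26) and (29) complete the proof, with total failure probability at most $3\alpha$. ∎
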